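# Critical regularity and sharp asymptotics for the compressible Navier–Stokes–Maxwell system in a uniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-fluid compressible Navier–Stokes–Maxwell system in $\mathbb R^3$ near a constant state with an arbitrary background magnetic field $b$. We prove global existence and uniqueness for data small in $B^{3/2}_{2,1}\times(B^{1/2}_{2,1})^3$. Under a low-frequency condition weaker than integrability, and with $3/2$ derivatives on the electromagnetic field, we find an explicit asymptotic profile and the optimal $L^2$ decay rate of every component. For $b=0$ the density rate improves from $t^{-1}$ to $t^{-5/4}$, and the logarithmic loss for the electric field disappears. For $b\ne0$ these two components have strictly slower optimal rates.

## 1. Introduction and results

Consider the system

$$
\begin{aligned}
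&\partial_tn+\operatorname{div}(nu)=0,\\
&\partial_t(nu)+\operatorname{div}(nu\otimes u)+\nabla P(n)=-n(E+u\times\mathcal B)+\nu\Delta u,\\
&\partial_tE-\operatorname{curl}\mathcal B=nu,\qquad \partial_t\mathcal B+\operatorname{curl}E=0,\\
&\operatorname{div}E=n_{\rm b}-n,\qquad \operatorname{div}\mathcal B=0,
\end{aligned}
$$

where $\nu,n_{\rm b}>0$ and $P$ is smooth with $P'>0$. After rescaling we may take $n_{\rm b}=1$. Fix $b\in\mathbb R^3$ and put $n=1+\rho$, $\mathcal B=b+B$, $\gamma^2=P'(1)$. Then $U=(\rho,u,E,B)$ solves

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}u=-\operatorname{div}g,\\
&\partial_tu+\gamma^2\nabla\rho+E+u\times b-\nu\Delta u=f,\\
&\partial_tE-\operatorname{curl}B-u=g,\qquad \partial_tB+\operatorname{curl}E=0,\\
&\operatorname{div}E=-\rho,\qquad\operatorname{div}B=0,
\end{aligned}\tag{1.1}
$$

where

$$
g=\rho u,\qquad f=-u\cdot\nabla u-\nabla q(\rho)-\nu I(\rho)\Delta u-u\times B,
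$$

$$
I(\rho)=\frac{\rho}{1+\rho},\qquad q(\rho)=\int_0^\rho\Big(\frac{P'(1+r)}{1+r}-\gamma^2\Big)dr=O(\rho^2).
$$

Initial data $U_0$ always satisfy the two constraints. Constants may depend on $\nu,P,b$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle t\rangle=1+t$.

### Previous results

Duan [5] proved global existence for data small in $H^N$, $N\ge4$. For $b=0$ and data small in $L^1\cap H^{N+2}$, he proved

$$
\|\rho\|\lesssim\langle t\rangle^{-1},\quad \|u\|\lesssim\langle t\rangle^{-5/8},\quad \|E\|\lesssim\langle t\rangle^{-3/4}\ln(3+t),\quad\|B\|\lesssim\langle t\rangle^{-3/8}.\tag{1.2}
$$

The rates for $\rho$ and $E$ are slower than the linear ones, which he attributed to the term $u\times B$. He also raised the problem of decay for $b\neq0$.

Liu and Su [9] obtained (1.2), at the same regularity, for the non-isentropic system. For a non-isentropic version, Tan and Tong [12] required smallness only in $H^3$ for existence, and studied decay for data in negative Sobolev and Besov spaces without smallness of those norms. Other variants are treated in [6, 13]. Results at critical regularity are known for related models, such as the damped Euler–Maxwell system [14] and the incompressible system with Ohm's law [8].

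For (1.1), I know of no earlier result at critical regularity, no improvement of (1.2), and no determination of the rates for $b\ne0$.

### New results

Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood–Paley blocks. Write $h_j=\Delta_jh$ and

$$
|h|_s=\|h\|_{B^s_{2,1}}=\sum_j2^{js}\|h_j\|,\qquad |U|_{\mathcal X^s}=|\rho|_{s+1}+|(u,E,B)|_s .
$$

For $s=1/2$, the indices of $\rho$ and $u$ are the critical ones for compressible Navier–Stokes [4].

**Theorem 1.** There is $\varepsilon_0>0$ such that, if $\varepsilon:=|U_0|_{\mathcal X^{1/2}}\le\varepsilon_0$, then (1.1) has a unique global solution in the class

$$
U\in C([0,\infty);\mathcal X^{1/2}),\qquad u\in L^1_{\rm loc}([0,\infty);B^{5/2}_{2,1}),\qquad 1+\rho>0 .
$$

It satisfies

$$
\sup_t|U(t)|_{\mathcal X^{1/2}}+\Big(\int_0^\infty|(\rho,\nabla u)|_{1/2}^2\,dt\Big)^{1/2}+\sup_t\int_t^{t+1}|u|_{5/2}\,d\tau\lesssim\varepsilon .
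$$

For each integer $N\geq3$ there is $\varepsilon_N>0$ such that, if $\varepsilon\le\varepsilon_N$ and $U_0\in H^N$ is of any size, then

$$
\sup_t\|U(t)\|_{H^N}^2+\int_0^\infty\|(\rho,\nabla u)\|_{H^N}^2\,dt\le C_Ne^{C_N\|U_0\|_{H^3}^2}\|U_0\|^2_{H^N}.\tag{1.3}
$$

To describe the large-time behavior, let $\mathsf Jz=\frac{\xi}{|\xi|}\times z$. Define the damped whistler wave $\Theta$ by

$$
\hat\Theta(t,\xi)=e^{-\nu|\xi|^4t}\big(\cos(\omega t)+\sin(\omega t)\,\mathsf J\big)\hat B_0(\xi),
$$

$$
\omega(\xi)=(b\cdot\xi)|\xi|\Big(1-|\xi|^2-\tfrac12|b|^2|\xi|^2-\tfrac12(b\cdot\xi)^2\Big).
$$

Thus $|\hat\Theta|=e^{-\nu|\xi|^4t}|\hat B_0|$, and $\Theta=e^{-\nu t\Delta^2}B_0$ when $b=0$. Set

$$
M=\varepsilon+\sup_j2^{3j/2}\|\Delta_j(E_0,B_0)\|+\sup_{0<r\le1}r^{-3/2}\|(\hat u_0,\hat E_0,\hat B_0)\|_{L^2(|\xi|\le r)} .
$$

Note that $M\lesssim\varepsilon+\|(E_0,B_0)\|_{H^{3/2}}+\|(u_0,E_0,B_0)\|_{L^1}$.

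**Theorem 2.** There is $\varepsilon_*>0$ such that, if $\varepsilon(1+M)^{19}\le\varepsilon_*$, then for $t\geq1$

$$
\begin{aligned}
\|B-\Theta\|&\lesssim (M+M^2)\,t^{-5/8},\\
\|u+\operatorname{curl}\Theta\|+\|E-(\operatorname{curl}\Theta)\times b\|&\lesssim (M+M^2)\,t^{-3/4},\\
\|\rho-b\cdot\Delta\Theta\|&\lesssim (M+M^2)\,\big(t^{-5/4}+|b|\,t^{-9/8}\big).
\end{aligned}
$$

The hypothesis holds for data small in $L^1\cap H^s$ with any $s>3/2$, whereas (1.2) requires $L^1\cap H^6$. It also allows large $M$.

We always have $\|\nabla^k\Theta\|\lesssim Mt^{-3/8-k/4}$. If $(1+|x|)B_0\in L^1$, then $\operatorname{div}B_0=0$ forces $\hat B_0=O(|\xi|)$, so $\|\nabla^k\Theta\|=O(t^{-5/8-k/4})$. Theorem 2 therefore gives $L^2$ bounds $O(t^{-\alpha})$ with the following exponents.

| | $\rho$ | $u$ | $E$ | $B$ |
|---|---|---|---|---|
| Duan [5], $b=0$ | $1$ | $5/8$ | $3/4$, with a logarithm | $3/8$ |
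| Theorem 2, $b=0$ | $5/4$ | $5/8$ | $3/4$ | $3/8$ |
| Theorem 2, $b\ne0$ | $7/8$ | $5/8$ | $5/8$ | $3/8$ |
| $b=0$ and $(1+\lvert x\rvert)B_0\in L^1$ | $5/4$ | $3/4$ | $3/4$ | $5/8$ |
| $b\neq0$ and $(1+\lvert x\rvert)B_0\in L^1$ | $9/8$ | $3/4$ | $3/4$ | $5/8$ |

Every exponent in the second and third rows is optimal for the nonlinear system.

**Theorem 3.**

(a) For each $\theta\in[0,1/2)$ there are $H^\infty$ data with arbitrarily small $M$, integrable if $\theta>0$, such that for large $t$

$$\|B\|\asymp t^{-3/8-\theta/4},\qquad \|u\|\asymp t^{-5/8-\theta/4}.$$

If $b\ne0$, then also $\|E\|\asymp t^{-5/8-\theta/4}$ and $\|\rho\|\asymp t^{-7/8-\theta/4}$.

(b) If $b=0$, there are arbitrarily small Schwartz data with $\|\rho\|\asymp t^{-5/4}$ and $\|E\|\asymp t^{-3/4}$ for large $t$.

(c) If $b=0$, the estimate for $E$ in Theorem 2 is false when the weight $2^{3j/2}$ in $M$ is replaced by $2^{sj}$ with $1/2\le s<3/2$.

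### Method

High electromagnetic frequencies are damped only at rate $|\xi|^{-2}$. The usual global bound $\nabla u\in L^1_tL^\infty_x$ is therefore unavailable. We replace it by a uniformly local bound, which suffices because the density is damped.

At low frequencies, the loss in (1.2) comes from the Hall part $(\operatorname{curl}B)\times B$ of the Lorentz force. This term varies slowly in time, so it does not resonate with the plasma oscillations. We remove it by a normal form in the spirit of Shatah [10].

We also use Chemin–Lerner norms [3], Haspot's effective velocity [7], and compensating functionals as in [5, 11].

## 2. Product estimates

Fix an interval $[0,T]$; all time integrals are truncated at $T$. For $p\in\{1,2,\infty\}$, let $\|y\|_{(p)}$ be the $L^p(0,T)$ norm. Let $\|y\|_{(*)}=\sup_t\int_t^{t+1}|y|$. For $p\in\{1,2,\infty,*\}$ put

$$
|h|_{p,s}=\sum_j2^{js}\big\|\,\|h_j(\cdot)\|\,\big\|_{(p)} .
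$$

Define

$$
R_j=\frac{|(\operatorname{div}g_j,\rho_j)|}{\|\rho_j\|},\qquad S_j=\|f_j\|+\|g_j\|+2^jR_j,
$$

with $R_j=0$ if $\rho_j=0$. Clearly $R_j\lesssim2^j\|g_j\|$.

**Lemma 2.1.**

(a) $|hh'|_{s_1+s_2-3/2}\lesssim|h|_{s_1}|h'|_{s_2}$ if $s_1,s_2\le3/2$ and $s_1+s_2>0$.

(b) $|uh|_s\lesssim|\nabla u|_{1/2}|h|_s$ if $0<s\le3/2$ and $u\in L^2$.

(c) $\sum_j2^{3j/2}R_j\lesssim|\nabla u|_{3/2}|\rho|_{3/2}$.

Each estimate has a *tame version*: the index on the left is raised by one, and the right side becomes the sum of the two products in which one index is raised by one. All versions remain true with time norms $(p;p_1,p_2)$ inside the dyadic sums, provided $\|y_1y_2\|_{(p)}\le\|y_1\|_{(p_1)}\|y_2\|_{(p_2)}$.

Moreover, for integers $N\ge1$,

$$
\Big(\sum_j4^{jN}R_j^2\Big)^{1/2}\lesssim|\nabla u|_{3/2}\|\rho\|_{H^N}+|\rho|_{3/2}\|\nabla u\|_{H^N}.\tag{2.1}
$$

*Proof.* By Bernstein's inequality,

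$$\|\Delta_j(h_kh'_l)\|\lesssim2^{\frac32\min(j,k,l)}\|h_k\|\|h_l'\|.$$

The left side vanishes unless the two largest indices are a bounded distance apart. Summation gives (a). For (b), apply (a) to $u-u_{-1}$ and use $\|u_{-1}\|_{L^\infty}\lesssim\|u_{-1}\|_{L^6}\lesssim\|\nabla u_{-1}\|$.

For (c), integration by parts gives

$$
R_j\le\|\Delta_j(\rho\operatorname{div}u)\|+\tfrac12\|\operatorname{div}u\|_{L^\infty}\|\rho_j\|+\sum_{k,l}\|[\Delta_j,u_k\cdot\nabla]\rho_l\|.
$$

If $k=-1$ or $k\le l-5$, the commutator vanishes unless $|j-l|\le C$. Its norm is then $\lesssim2^{3k/2}\|\nabla u_k\|\|\rho_l\|$, by the mean value theorem. Otherwise it vanishes unless $j\le k+C$, and its norm is

$$\lesssim\|u_k\|2^{5l/2}\|\rho_l\|\lesssim\|\nabla u_k\|2^{3l/2}\|\rho_l\|.$$

Summing in $\ell^1$ gives (c), and summing in $\ell^2$ gives (2.1).

Every nonzero term above has $j\le\max(k,l)+C$, which gives the tame versions. Time norms can be taken before summing. ∎

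We also use the standard composition estimate [1, Ch. 2]. If $\Psi$ is smooth, $\Psi(0)=0$ and $s>0$, then

$$|\Psi(\rho)|_s\le C|\rho|_s,\qquad |\Psi(\rho)|_{\infty,s}\le C|\rho|_{\infty,s},$$

with $C$ depending on $\Psi$, $s$ and the range of $\rho$.

Write $q(\rho)=\rho\,q_1(\rho)$ with $q_1(0)=0$, and set $d=|(\rho,\nabla u)|_{1/2}$. For $\|\rho\|_{L^\infty}\le1/2$, Lemma 2.1 gives

$$
\begin{gathered}
|u\cdot\nabla u|_{-1/2}\lesssim|u|_{1/2}\,d,\qquad |u\times B|_{1/2}\lesssim|B|_{1/2}\,d,\\
|q(\rho)|_{1/2}+|I(\rho)\Delta u|_{-1/2}+|g|_{3/2}\lesssim|\rho|_{3/2}\,d,
\end{gathered}\tag{2.2}
$$

$$
|g|_{1/2}\lesssim d^2,\tag{2.3}
$$

$$
\sum_j2^{j/2}S_j\lesssim|U|_{\mathcal X^{1/2}}\big(|\rho|_{3/2}+|u|_{5/2}\big).\tag{2.4}
$$

Their tame versions and their versions with time norms hold as well.

## 3. Dyadic energy inequalities

We work with Friedrichs approximations. Let $\Pi$ be the Fourier projection onto $\{|\xi|\le m\}$, with $m\ge2$, and replace $U_0,f,g$ in (1.1) by $\Pi U_0,\Pi f,\Pi g$. This gives a locally Lipschitz ODE in $\Pi L^2$ on the set $\|\rho\|_{L^\infty}<1/2$, and it preserves both constraints.

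The projection $\Pi$ is orthogonal, commutes with Fourier multipliers, and fixes $U$. It therefore affects none of the estimates below, and we omit it. All constants are independent of $m$ and $T$.

**Lemma 3.1.** For $j\ge-1$ there is $\mathcal E_j\asymp\|U_j\|^2$ such that

$$
\mathcal E_j'+c\|(\rho_j,\nabla u_j)\|^2\lesssim a_j^2+\|g_j\|\|E_j\|,\tag{3.1}
$$

where

$$a_j=R_j+\|g_j\|+2^{-j}\|f_j\|+\mathbf 1_{j=-1}|U|_{\mathcal X^{1/2}}\|(\rho,\nabla u)\|.$$

*Proof.* The basic identity is

$$
\tfrac12\tfrac{d}{dt}\big(\gamma^2\|\rho_j\|^2+\|(u_j,E_j,B_j)\|^2\big)+\nu\|\nabla u_j\|^2=-\gamma^2(\operatorname{div}g_j,\rho_j)+(f_j,u_j)+(g_j,E_j).
$$

For $j\ge0$ we have $|(f_j,u_j)|\lesssim2^{-j}\|f_j\|\|\nabla u_j\|$.

For $j=-1$, put $\varphi=\Delta_{-1}^2u$. Then $\|\varphi\|_{L^\infty}+\|\nabla\varphi\|\lesssim\|\nabla u_{-1}\|$ and $\|u-\varphi\|\lesssim\|\nabla u\|$. Use $(u\times B,\varphi)=((u-\varphi)\times B,\varphi)$, and integrate by parts in the terms containing $q$ and $I$. This gives

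$$
\begin{aligned}
|(f,\varphi)|&\lesssim\big(\|u\|+\|\nabla\rho\|+\|B\|\big)\|\nabla u\|\|\varphi\|_{L^\infty}+\|\rho\|_{L^\infty}\|(\rho,\nabla u)\|\|\nabla\varphi\|\\
&\lesssim a_{-1}\|\nabla u_{-1}\|.
\end{aligned}
$$

Next let $\mathsf T=(1-\gamma^2\Delta)^{-1}$. Gauss's law gives $(\gamma^2\nabla\rho_j+E_j,\nabla\mathsf T\rho_j)=\|\rho_j\|^2$. Integrating by parts in the terms $\Delta u_j$ and $u_j\times b$, we obtain

$$
\tfrac d{dt}(u_j,\nabla\mathsf T\rho_j)+\|\rho_j\|^2\lesssim\big(\|\nabla u_j\|+2^{-j}\|f_j\|\big)\|\rho_j\|+\|\nabla u_j\|^2+\|\nabla u_j\|\|g_j\|.
$$

Add a small multiple of this to the basic identity and apply Young's inequality. ∎

**Lemma 3.2.** There is $J\ge0$ such that for $j\ge J$ there are functionals

$$
L_j\asymp\|u_j\|+2^j\|\rho_j\|,\qquad \Gamma_j\asymp\|(E_j,B_j)\|+4^{-j}L_j
$$

satisfying

$$
L_j'+c\big(L_j+4^j\|u_j\|\big)\lesssim\|E_j\|+S_j,\tag{3.2}
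$$

$$
\Gamma_j'+c\,4^{-j}\Gamma_j\lesssim4^{-j}S_j+\|g_j\|.\tag{3.3}
$$

*Proof.* Let $\kappa=\gamma^2/\nu$ and $w=u+\kappa\nabla(-\Delta)^{-1}\rho$. Then

$$
\begin{aligned}
\partial_t\rho+\kappa\rho&=-\operatorname{div}w-\operatorname{div}g,\\
\partial_tw-\nu\Delta w&=f-E-u\times b-\kappa\nabla(-\Delta)^{-1}(\kappa\rho+\operatorname{div}w+\operatorname{div}g).
\end{aligned}
$$

Consequently

$$
\begin{aligned}
\|\rho_j\|'+\kappa\|\rho_j\|&\lesssim2^j\|w_j\|+R_j,\\
\|w_j\|'+c4^j\|w_j\|&\lesssim\|(E_j,f_j,g_j)\|+\|w_j\|+2^{-j}\|\rho_j\|.
\end{aligned}
$$

Take $L_j=\|w_j\|+\eta2^j\|\rho_j\|$, first with $\eta$ small and then with $J$ large. This proves (3.2).

Let $\mathsf P$ be the Leray projection. On frequencies away from zero, put $\mathsf D=(-\nu\Delta)^{-1}$ and $\tilde E=\mathsf P(E+\mathsf Du)$. From (1.1),

$$
\begin{aligned}
\partial_t\tilde E-\operatorname{curl}B+\mathsf D\tilde E&=\mathsf P\big(\mathsf D^2u-\mathsf D(u\times b)+\mathsf Df+g\big),\\
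\partial_tB+\operatorname{curl}\tilde E&=\mathsf D\operatorname{curl}u .
\end{aligned}
$$

For large $j$,

$$
Q_j^2:=\|(\tilde E_j,B_j)\|^2-\big(\tilde E_j,\mathsf D(-\Delta)^{-1}\operatorname{curl}B_j\big)\asymp\|(\tilde E_j,B_j)\|^2 .
$$

When the right sides vanish, direct differentiation shows that the Fourier density of $Q_j^2$ solves $y'=-y/(\nu|\xi|^2)$. Hence

$$
Q_j'+c4^{-j}Q_j\lesssim2^{-j}\|u_j\|+4^{-j}\|f_j\|+\|g_j\|.
$$

By Gauss's law, $\|E_j\|\lesssim Q_j+4^{-j}L_j$. Set $\Gamma_j=Q_j+\eta'4^{-j}L_j$ and add $\eta'4^{-j}$ times (3.2). A small $\eta'$ absorbs the resulting term in $Q_j$. A large $J$ then absorbs $2^{-j}\|u_j\|$ and $16^{-j}L_j$. This proves (3.3). ∎

## 4. Proof of Theorem 1

**Uniform bounds.** For $s\in\{1/2,3/2\}$, let

$$
X_s=|\rho|_{\infty,s+1}+|(u,E,B)|_{\infty,s}+|(\rho,\nabla u)|_{2,s}+|u|_{*,s+2}.
$$

Integrate (3.1), take square roots, and sum with weights $2^{js}$. Since $R_j\lesssim2^j\|g_j\|$,

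$$
|U|_{\infty,s}+|(\rho,\nabla u)|_{2,s}\lesssim|U_0|_s+|f|_{2,s-1}+|g|_{2,s+1}+|g|_{1,s}+X_{1/2}^2.\tag{4.1}
$$

Note that $\int_0^te^{-c(t-\tau)}|y|\,d\tau\lesssim\|y\|_{(*)}$. Solving (3.2), and then integrating it over unit intervals, therefore gives for $j\ge J$

$$
\|L_j\|_{(\infty)}+4^j\big\|\|u_j\|\big\|_{(*)}\lesssim L_j(0)+\big\|\|E_j\|\big\|_{(\infty)}+\|S_j\|_{(*)}.
$$

Sum with weights $2^{js}$. The term in $E$ and the blocks $j<J$ are controlled by (4.1). Now apply (2.2), (2.3) and (2.4) with time norms $(2;\infty,2)$, $(1;2,2)$ and $(*;\infty,*)$ respectively, using the tame versions if $s=3/2$. We obtain

$$
X_s\lesssim|U_0|_{\mathcal X^s}+X_{1/2}X_s .
$$

Only finitely many blocks are nonzero, so $X_s$ is continuous in $T$. For small $\varepsilon$, a continuity argument gives

$$
X_{1/2}\lesssim\varepsilon,\qquad X_{3/2}\lesssim|U_0|_{\mathcal X^{3/2}}.\tag{4.2}
$$

In particular $\|\rho\|_{L^\infty}\le1/4$, and the approximations are global.

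**Higher regularity.** Put

$$\mathcal E=\sum_j4^{jN}\mathcal E_j,\qquad \mathcal D=\|(\rho,\nabla u)\|_{H^N},\qquad d_1=|(\rho,\nabla u)|_{3/2}.$$

Then $\|(\rho,u,\nabla u)\|_{L^\infty}\lesssim d_1$, and $\int d_1^2\,dt\lesssim\|U_0\|_{H^3}^2$ by (4.2). Moser's product and composition inequalities, together with (2.1), give

$$
\begin{gathered}
\|g\|_{H^N}\lesssim d_1\min(\mathcal D,\mathcal E^{1/2}),\qquad \|u\cdot\nabla u\|_{H^{N-1}}+\|q(\rho)\|_{H^N}\lesssim d_1\mathcal E^{1/2},\\
\|I(\rho)\Delta u\|_{H^{N-1}}+\|u\times B\|_{H^{N-1}}+\Big(\sum_j4^{jN}R_j^2\Big)^{1/2}\lesssim\varepsilon\mathcal D+d_1\mathcal E^{1/2}.
\end{gathered}
$$

For the Lorentz force we used

$$\|u\times B\|_{H^{N-1}}\lesssim\|u\|_{L^\infty}\|B\|_{H^{N-1}}+\|\nabla^{N-1}u\|_{L^6}\|B\|_{L^3}.$$

For $\varepsilon\le\varepsilon_N$, summing (3.1) now yields $\mathcal E'+c\mathcal D^2\le C_Nd_1^2\mathcal E$. Gronwall's lemma gives (1.3).

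**Passage to the limit.** By (4.2) and (2.2), $\partial_tU$ is bounded in $L^2(0,T;H^{-1/2})$. By Ascoli's theorem and interpolation, along a subsequence $m\to\infty$ and for every $T$:

- $U$ converges in $C([0,T];L^2_{\rm loc})$;
- $\rho$ converges in $C([0,T];H^1_{\rm loc})$;
- $u$ converges in $L^2(0,T;H^1_{\rm loc})$.

Writing $I\Delta u=\operatorname{div}(I\nabla u)-\nabla I\cdot\nabla u$, we can pass to the limit in (1.1). For each $t$ the convergence is also weak in $L^2$, so all bounds persist by Fatou's lemma. Each block of the limit is continuous in time, and $X_{1/2}<\infty$ makes the dyadic series converge uniformly. Hence $U\in C([0,\infty);\mathcal X^{1/2})$.

**Uniqueness.** Let $U'$ be another solution in the stated class with the same data. Put $\delta U=U'-U$ and $z=|\delta U|_{\mathcal X^{-1/2}}$. On $[0,T]$, the density $1+\rho'$ is bounded above and away from zero. Let $h=C'(1+|u'|_{5/2})\in L^1(0,T)$, with $C'$ depending on $U'$.

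We have

$$
\partial_t\delta\rho+u'\cdot\nabla\delta\rho=-\delta\rho\operatorname{div}u'-\operatorname{div}((1+\rho)\delta u).
$$

The transport estimate in $B^{1/2}_{2,1}$ for a velocity with $\nabla u'\in L^1_tB^{3/2}_{2,1}$ [1, Thm. 3.14] gives

$$
|\delta\rho(t)|_{1/2}\le\int_0^t\big(hz+C|\delta u|_{3/2}\big).
$$

Next, $\delta g=\delta\rho\,u'+\rho\,\delta u$, and

$$
-\delta f=\big[u\cdot\nabla\delta u+\nu I(\rho)\Delta\delta u+\delta u\times B\big]+\big[\delta u\cdot\nabla u'+\nabla\delta q+\nu\,\delta I\,\Delta u'+u'\times\delta B\big].
$$

By Lemma 2.1(a) and the composition estimate, the $B^{-1/2}_{2,1}$ norm of the first bracket is at most $C\varepsilon|\delta u|_{3/2}$. The norms of the second bracket and of $\delta g$ are at most $hz$. Blockwise energy estimates for the heat and Maxwell equations then give

$$
|(\delta u,\delta E,\delta B)(t)|_{-1/2}+c\int_0^t|\delta u|_{3/2}\lesssim\int_0^t\big(hz+\varepsilon|\delta u|_{3/2}\big).
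$$

Add a small multiple of the density estimate and absorb the terms in $|\delta u|_{3/2}$. Gronwall's lemma gives $z=0$. ∎

## 5. The linear system at bounded frequencies

In this section all unknowns are Fourier transforms. Put $\mathsf Cz=i\xi\times z$, $\mathsf Rz=z\times b$, $V=(u,E)$ and $F=(f,g)$. Eliminating $\rho$ by Gauss's law gives

$$
\begin{aligned}
\partial_tu&=-(1+\gamma^2\xi\xi^T)E-\mathsf Ru-\nu|\xi|^2u+f,\\
\partial_tE&=u+\mathsf CB+g,\qquad\partial_tB=-\mathsf CE .
\end{aligned}\tag{5.1}
$$

Let $\mathsf L(\xi)$ be the $9\times9$ matrix of this system. When $F=0$,

$$
e'=-2\nu|\xi|^2|u|^2,\qquad e:=|u|^2+|E|^2+\gamma^2|\xi\cdot E|^2+|B|^2.\tag{5.2}
$$

**Lemma 5.1.** On the subspace $\xi\cdot B=0$ we have $|e^{t\mathsf L(\xi)}|\le Ce^{-ct}$, uniformly for $\xi$ in any compact subset of $\mathbb R^3\setminus\{0\}$.

*Proof.* By (5.2), an eigenvector whose eigenvalue has nonnegative real part has $u=0$. The first equation of (5.1) then gives $E=0$, and the second gives $\mathsf CB=0$. Hence $B=0$, a contradiction. Uniformity follows by compactness. ∎

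**Lemma 5.2.** There are $r_0\in(0,1/2)$ and matrices $K=(K_u,K_E)$, $H$, $A$, $\Lambda$, analytic on $|\xi|\le r_0$, such that the substitution

$$
V=W+KZ,\qquad B=Z+HW
$$

turns (5.1) into

$$
\partial_tW=AW+\Phi F,\qquad\partial_tZ=\Lambda Z-H\Phi F,\qquad\Phi=(1-KH)^{-1}.\tag{5.3}
$$

They have the following properties.

(i) $K,H=O(|\xi|)$, the ranges of $H$ and $\Lambda$ lie in $\xi^\perp$, and

$$K_u=-\mathsf C+O(|\xi|^3),\qquad K_E=\mathsf R\mathsf C+O(|\xi|^3).$$

(ii) $|A^{-1}|\lesssim1$ and $|e^{tA}|\lesssim e^{-c|\xi|^2t}$.

(iii) On $\xi^\perp$,

$$\big|e^{t\Lambda}-e^{-\nu|\xi|^4t}(\cos(\omega t)+\sin(\omega t)\mathsf J)\big|\lesssim|\xi|^2e^{-\nu|\xi|^4t/2}.$$

*Proof.* We have $\mathsf L(0)=\operatorname{diag}(A_0,0)$, where $A_0(u,E)=(-E-\mathsf Ru,u)$ is invertible. For small $\xi$, the Riesz projection for the eigenvalues near zero is therefore analytic. Its range and kernel are invariant graphs $\{(KZ,Z)\}$ and $\{(W,HW)\}$, with $K(0)=0$ and $H(0)=0$.

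Let $\Lambda$ and $A$ represent $\mathsf L$ on these graphs. This gives (5.3), and $A^{-1}$ is bounded because $A(0)=A_0$. The second graph thus lies in the range of $\mathsf L$, so $H$ takes values in $\xi^\perp$.

*Proof of (i).* Invariance of the first graph means

$$
\Lambda=-\mathsf CK_E,\qquad K_u=-\mathsf C+K_E\Lambda,\qquad(1+\gamma^2\xi\xi^T)K_E=-\mathsf RK_u-\nu|\xi|^2K_u-K_u\Lambda.\tag{5.4}
$$

The first identity gives $\Lambda=O(|\xi|^2)$, with range in $\xi^\perp$. The other two give the expansions of $K_u$ and $K_E$.

*Proof of (ii).* On the second graph $|B|\lesssim|\xi||V|$. So for $F=0$,

$$\tfrac d{dt}\operatorname{Re}(u\cdot\bar E)\le-\tfrac12|E|^2+C|u|^2.$$

By (5.2), for small $\eta$ the functional $e+\eta|\xi|^2\operatorname{Re}(u\cdot\bar E)\asymp|W|^2$ decays at rate $c|\xi|^2$.

*Proof of (iii).* Put $\beta=b\cdot\xi$. On $\xi^\perp$ we have $\mathsf C\mathsf R=i\beta$ and $\mathsf C^2=|\xi|^2$. There, (5.4) gives

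$$
\Lambda=-i\beta\mathsf C+O(|\xi|^4),\qquad K_u=-\mathsf C-i\beta|\xi|^2\mathsf R+O(|\xi|^5).
$$

Applying $\mathsf C$ to the last identity in (5.4) gives $\Lambda=\mathsf C(\mathsf RK_u+\nu|\xi|^2K_u+K_u\Lambda)$. Substituting the two expansions,

$$
\Lambda=\Lambda_*+O(|\xi|^6),\qquad\Lambda_*=-\nu|\xi|^4+\beta|\xi|\,\mathsf J\mathsf S,\qquad\mathsf S=1-|\xi|^2+|\xi|^2\mathsf P\mathsf R^2\mathsf P .
$$

On the plane $\xi^\perp$, the matrix $\mathsf S$ is real symmetric, so $(\mathsf J\mathsf S)^2=-\det\mathsf S$. Since $\mathsf R^2z=(b\cdot z)b-|b|^2z$,

$$
\det\mathsf S=1-2|\xi|^2-|b|^2|\xi|^2-\beta^2+O(|\xi|^4).
$$

Thus $\omega_*:=\beta|\xi|\sqrt{\det\mathsf S}=\omega+O(|\xi|^6)$, and

$$
e^{t\Lambda_*}=e^{-\nu|\xi|^4t}\Big(\cos(\omega_*t)+\sin(\omega_*t)\frac{\mathsf J\mathsf S}{\sqrt{\det\mathsf S}}\Big).
$$

By Duhamel's formula and Gronwall's lemma,

$$|e^{t\Lambda}-e^{t\Lambda_*}|\lesssim t|\xi|^6e^{(-\nu|\xi|^4+C|\xi|^6)t}.$$

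Since $\mathsf S=1+O(|\xi|^2)$, (iii) follows for small $r_0$. ∎

## 6. Proof of Theorem 2

We again work with the approximations. The resulting bounds pass to the limit by weak lower semicontinuity.

Take a smooth radial $\chi$, supported in $|\xi|\le r_0$ and equal to $1$ on $|\xi|\le r_0/2$. Write $U^\ell=\chi(D)U$ and $U^\sharp=U-U^\ell$. Define $W,Z$ from $(V^\ell,B^\ell)$ by Lemma 5.2, viewing the matrices as Fourier multipliers. Then $\operatorname{div}Z=0$.

For $r\in\{2,4\}$, $k\ge0$ and $1\le p\le2$, the Hausdorff–Young and Hölder inequalities give

$$
\big\||\xi|^ke^{-c|\xi|^rt}\chi\hat h\big\|\lesssim\langle t\rangle^{-\frac1r\left(k+\frac3p-\frac32\right)}\|h\|_{L^p}.\tag{6.1}
$$

By dyadic summation, the case $p=1$ also holds for $h=(u_0,E_0,B_0)$ with $M$ in place of $\|h\|_{L^1}$.

### Step 1. The bootstrap norm

Let $\delta\in\{0,1/32\}$ and $\alpha_\sigma=\frac34-\frac\sigma2$. Let $Y_\delta$ be the least constant such that, on $[0,T]$,

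$$
\begin{aligned}
\|\nabla^kW\|&\le Y_\delta\langle t\rangle^{\delta-3/4-k/2},&&k=0,1,\\
\|\nabla^kZ\|&\le Y_\delta\langle t\rangle^{\delta-3/8-k/4},&&k=0,1,2,3,\\
|U^\sharp|_{\mathcal X^\sigma}+\int_t^{t+1}|u^\sharp|_{\sigma+2}&\le Y_\delta\langle t\rangle^{\delta-\alpha_\sigma},&&\sigma=-1,\tfrac12 .
\end{aligned}\tag{6.2}
$$

By interpolation, the last line extends to $-1\le\sigma\le1/2$.

Say that $y$ has *rate* $\alpha$ if $y\lesssim Y_\delta\langle t\rangle^{\delta-\alpha}$, and *mean rate* $\alpha$ if this holds for $\int_t^{t+1}y$. For quadratic quantities, the bound is understood to be $Y_\delta^2\langle t\rangle^{2\delta-\alpha}$. Rates add under multiplication, provided at most one factor has only a mean rate.

Splitting into unit intervals shows that mean rates can be used like rates in convolutions with $\langle t\rangle^{-\alpha}$ or $e^{-ct}$. We repeatedly use

$$
\int_0^t\langle t-\tau\rangle^{-\alpha}\langle\tau\rangle^{-\alpha'}d\tau\lesssim\langle t\rangle^{-\alpha}\qquad(\alpha'>1,\ \alpha'\ge\alpha\ge0).\tag{6.3}
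$$

Put

$$v=u^\ell-K_uB^\ell=W_u-K_uHW,\qquad a=|\rho|_{3/2}+|u|_{1/2}+\|B\|_{L^3},$$

where $W_u$ is the velocity component of $W$. Recall that $\rho^\ell=-\operatorname{div}E^\ell$, and note that $\|B\|_{L^3}\lesssim\|B^\ell\|^{1/2}\|\nabla B^\ell\|^{1/2}+|B^\sharp|_{1/2}$. From (6.2) and Lemma 5.2(i) we get the following rates.

| Quantity | Rate |
|---|---|
| $\Vert\nabla^kB^\ell\Vert$, $k\le3$ | $3/8+k/4$ |
| $\Vert\nabla^kV^\ell\Vert$, $k\le2$ | $5/8+k/4$ |
| $\Vert\nabla^kv\Vert$, $k\le1$ | $3/4+k/2$ |
| $\lvert U\rvert_{\mathcal X^{1/2}}$ | $3/8$ |
| $a$ | $1/2$ |
| $\Vert U^\sharp\Vert$ | $3/4$ |
| $\lvert\rho\rvert_{1/2}$ | $7/8$ |
| $\lvert u\rvert_{5/2}$ | mean $1/2$ |
| $d$ | mean $7/8$ |
| $\Vert u^\sharp\Vert$ | mean $5/4$ |

By (2.2) and $\|u\times B\|\lesssim\|\nabla u\|\|B\|_{L^3}$,

$$
|f|_{-1/2}+|g|_{3/2}+\sum_j2^{-j/2}S_j\lesssim ad,\quad\text{which has mean rate }\tfrac{11}8.\tag{6.4}
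$$

By (2.4), $\sum_j2^{j/2}S_j$ has mean rate $7/8$. Note that $\frac{11}8-2\delta>\frac54$.

### Step 2. Middle and high frequencies

Let $\sigma\in\{-1,1/2\}$. For $j<J$, Lemma 5.1 and (6.4) give

$$\|\Delta_jU^\sharp\|\lesssim(M+Y_\delta^2)\langle t\rangle^{-5/4}.$$

For $j\ge J$ we have $2^{3j/2}\Gamma_j(0)\lesssim M$ and $2^{3j/2}(4^{-j}S_j+\|g_j\|)\lesssim ad$. Also

$$
\sum_{j\ge J}2^{j(\sigma-3/2)}e^{-c4^{-j}t}\lesssim\langle t\rangle^{-\alpha_\sigma}.
$$

Hence (3.3), (6.3) and (6.4) give

$$
\sum_{j\ge J}2^{j\sigma}\Gamma_j\lesssim M\langle t\rangle^{-\alpha_\sigma}+\int_0^t\langle t-\tau\rangle^{-\alpha_\sigma}(ad)(\tau)\,d\tau\lesssim(M+Y_\delta^2)\langle t\rangle^{-\alpha_\sigma}.
$$

Now sum (3.2) with weights $2^{j\sigma}$. The term in $E$ has just been bounded. The source $\sum2^{j\sigma}S_j$ has mean rate $11/8$ if $\sigma=-1$ and $7/8$ if $\sigma=1/2$. Both exceed $\alpha_\sigma+2\delta$. Solving the inequality, and then integrating it over $[t,t+1]$, we obtain

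$$
|U^\sharp|_{\mathcal X^\sigma}+\int_t^{t+1}|u^\sharp|_{\sigma+2}\lesssim(M+Y_\delta^2)\langle t\rangle^{-\alpha_\sigma}.\tag{6.5}
$$

### Step 3. The low-frequency source

Split $F=G+F_1+F_2$, where

$$
G=\big(-(K_uB^\ell)\times B^\ell,\,0\big),\qquad F_1=(-v\times B^\ell,\,0),\qquad F_2=(f+u^\ell\times B^\ell,\,g).
$$

Since $u\times B-u^\ell\times B^\ell=u^\sharp\times B+u^\ell\times B^\sharp$,

$$
\|F_2\|_{L^1}\lesssim\|u\|\|\nabla u\|+\|\rho\|\,\|(\nabla\rho,\Delta u,u)\|+\|u^\sharp\|\|B\|+\|u^\ell\|\|B^\sharp\|.
$$

This has mean rate $11/8$. Hölder's and Sobolev's inequalities, together with $\partial_tB^\ell=-\operatorname{curl}E^\ell$, give

$$
\begin{aligned}
\|F_1\|_{L^1}&\lesssim\|v\|\|B^\ell\|&&\text{(rate }9/8),\\
\|F_1\|_{L^{3/2}}&\lesssim\|\nabla v\|\|B^\ell\|&&\text{(rate }13/8),\\
\|G\|_{L^{3/2}}&\lesssim\|\nabla^2B^\ell\|\|B^\ell\|&&\text{(rate }5/4),\\
\|G\|&\lesssim\|\nabla^2B^\ell\|\|B^\ell\|_{L^3}&&\text{(rate }11/8),\\
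\|\partial_tG\|_{L^1}&\lesssim\|\nabla^2E^\ell\|\|B^\ell\|+\|\nabla B^\ell\|\|\nabla E^\ell\|&&\text{(rate }3/2).
\end{aligned}
$$

Write $W=e^{tA}W(0)+W_{\rm nl}$ and $Z=e^{t\Lambda}Z(0)+Z_{\rm nl}$. By Lemma 5.2 and (6.1), for every $k\geq0$,

$$
\|\nabla^ke^{tA}W(0)\|\lesssim M\langle t\rangle^{-3/4-k/2},\qquad\|\nabla^ke^{t\Lambda}Z(0)\|\lesssim M\langle t\rangle^{-3/8-k/4}.\tag{6.6}
$$

### Step 4. The oscillating modes

We claim that

$$
\|\nabla^kW_{\rm nl}\|\lesssim Y_\delta^2\langle t\rangle^{-3/4-k/2},\qquad k=0,1.\tag{6.7}
$$

The contribution of $F_2$ satisfies this by (6.1) and (6.3). So does that of $F_1$ on $[0,t/2]$, because $\frac98-2\delta>1$.

For $F_1$ on $[t/2,t]$, use (6.1) with $p=3/2$:

$$
Y_\delta^2\langle t\rangle^{2\delta-13/8}\int_{t/2}^t\langle t-\tau\rangle^{-1/4-k/2}d\tau\lesssim Y_\delta^2\langle t\rangle^{2\delta-7/8-k/2}.
$$

This is acceptable since $2\delta<1/8$.

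For $G$, we use the invertibility of $A$ and integrate by parts in time:

$$
\int_0^te^{(t-\tau)A}\Phi G^\ell\,d\tau=A^{-1}\Big(-\Phi G^\ell(t)+e^{tA}\Phi G^\ell(0)+\int_0^te^{(t-\tau)A}\Phi\,\partial_\tau G^\ell\,d\tau\Big).
$$

The first term has rate $11/8$, as does its gradient. The second is bounded by (6.1), since $\|G(0)\|_{L^1}\lesssim Y_\delta^2$. The third is bounded by (6.1) and (6.3), since $\frac32-2\delta>\frac54$. This proves (6.7).

### Step 5. The slow modes

We claim that

$$
\|\nabla^kZ_{\rm nl}\|\lesssim Y_\delta^2\langle t\rangle^{2\delta-\min(5/8+k/4,\ 5/4)},\qquad 0\le k\le3.\tag{6.8}
$$

Since $\langle\tau\rangle^{2\delta}\le\langle t\rangle^{2\delta}$, we suppress the common factor $Y_\delta^2\langle t\rangle^{2\delta}$.

The source in (5.3) carries the factor $H=O(|\xi|)$, whose range lies in $\xi^\perp$. The Duhamel kernel for $\nabla^kZ$ is therefore bounded by $\langle t-\tau\rangle^{-5/8-k/4}$ on $L^1$, and by $\langle t-\tau\rangle^{-3/8-k/4}$ on $L^{3/2}$. The first bound handles $F_2$ on $[0,t]$ and $F_1$ on $[0,t/2]$.

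On $[t/2,t]$, the sum $G+F_1$ contributes at most

$$
\langle t\rangle^{-5/4}\int_{t/2}^t\langle t-\tau\rangle^{-3/8-k/4}d\tau\lesssim\langle t\rangle^{-\min(5/8+k/4,\ 5/4)}.
$$

For $G$ on $[0,t/2]$, Lemma 5.2(i) and $\operatorname{div}B^\ell=0$ give

$$
-(K_uB^\ell)\times B^\ell=\operatorname{div}\big(B^\ell\otimes B^\ell-\tfrac12|B^\ell|^2\,\mathrm{Id}\big)+G',\qquad\|G'\|_{L^1}\lesssim\|\nabla^3B^\ell\|\|B^\ell\|.
$$

The remainder $G'$ has rate $3/2$, so it is integrable in time. The divergence supplies one more factor of $|\xi|$, and that term contributes

$$
\langle t\rangle^{-7/8-k/4}\int_0^{t/2}\langle\tau\rangle^{-3/4}d\tau\lesssim\langle t\rangle^{-5/8-k/4}.
$$

This proves (6.8).

### Step 6. Closing the bootstrap

With $\delta=1/32$, estimates (6.5)–(6.8) give $Y_0\lesssim M+Y_{1/32}^2$.

By (4.2), every left side in (6.2) is $O(\varepsilon)$. Every decay exponent there is at most $5/4$. Interpolating between the two bounds gives $Y_{1/32}\lesssim\varepsilon^{1/40}Y_0^{39/40}$. Hence

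$$
Y_0\le CM+C\varepsilon^{1/20}Y_0^{39/20}.
$$

The quantity $Y_0$ is continuous in $T$, and it is $O(\varepsilon)$ at $T=0$. If $\varepsilon M^{19}$ is small, it follows that $Y_0\lesssim M$ for all $T$.

### Step 7. The profile

Now use the preceding estimates with $\delta=0$. We have

$$\hat Z(0)=\chi\hat B_0+O(|\xi|)\,\chi\,|(\hat V_0,\hat B_0)|.$$

Lemma 5.2(iii), (6.6) and (6.8) therefore give

$$
\begin{aligned}
\|\nabla^k(Z-\Theta^\ell)\|&\lesssim(M+M^2)\langle t\rangle^{-5/8-k/4}\quad(k\le2),\\
\|\nabla^4Z\|&\lesssim(M+M^2)\langle t\rangle^{-5/4}.
\end{aligned}
$$

For $t\ge1$, $\Theta-\Theta^\ell$ decays exponentially in $H^2$.

By Lemma 5.2(i), Gauss's law, and the identity $-\operatorname{div}((\operatorname{curl}Z)\times b)=b\cdot\Delta Z$,

$$
\begin{aligned}
\|B^\ell-Z\|&\lesssim\|\nabla W\|,\\
\|u^\ell+\operatorname{curl}Z\|+\|E^\ell-(\operatorname{curl}Z)\times b\|&\lesssim\|W\|+\|\nabla^3Z\|,\\
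\|\rho^\ell-b\cdot\Delta Z\|&\lesssim\|\nabla W\|+\|\nabla^4Z\|.
\end{aligned}
$$

Finally, (6.2) gives $\|U^\sharp\|\lesssim M\langle t\rangle^{-3/4}$ and $\|\rho^\sharp\|\lesssim M\langle t\rangle^{-5/4}$. Together these bounds prove Theorem 2. ∎

## 7. Proof of Theorem 3

Let $e_1$ be the first coordinate vector and let $\lambda>0$ be small.

**(a)** Put $h(\xi)=\mathsf Pe_1+i\mathsf Je_1$. It is homogeneous of degree zero and satisfies

$$\xi\cdot h=0,\qquad h(-\xi)=\overline{h(\xi)},\qquad \mathsf Jh=-ih.$$

Take $\rho_0=0$, $u_0=E_0=0$ and $\hat B_0=\lambda|\xi|^\theta\chi h$. These data are real, lie in $H^\infty$, and have $M\lesssim\lambda$. The piece of $B_0$ at frequency $2^j$, $j\le0$, has $L^1$ norm $O(\lambda2^{j\theta})$. So $B_0\in L^1$ if $\theta>0$.

For these data $\hat\Theta=e^{-\nu|\xi|^4t-i\omega t}\hat B_0$ and $\mathsf C\hat\Theta=|\xi|\hat\Theta$. If $b\neq0$, then $h\times b$ and $b\cdot h$ are nonzero almost everywhere, because

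$$\xi\times(h\times b)=(b\cdot\xi)h,\qquad |b\cdot h|=|\mathsf Pb||\mathsf Pe_1|.$$

The substitution $\xi=t^{-1/4}\eta$ shows that $\Theta$, $\operatorname{curl}\Theta$, $(\operatorname{curl}\Theta)\times b$ and $b\cdot\Delta\Theta$ have exactly the claimed orders. For $\theta<1/2$, the errors in Theorem 2 are of lower order.

**(b)** Take $\hat u_0=\lambda\chi e_1$ and all other components zero. The linear density solves $y''+\nu|\xi|^2y'+(1+\gamma^2|\xi|^2)y=0$. Thus, for small $\xi$,

$$
\hat\rho_{\rm lin}=-i\lambda\xi_1e^{-\nu|\xi|^2t/2}\,\frac{\sin\Omega t}{\Omega},\qquad\Omega=\big(1+\gamma^2|\xi|^2-\tfrac14\nu^2|\xi|^4\big)^{1/2}.
$$

For $\xi=\eta/\sqrt t$ with $|\eta|\le1$, we have $\Omega t=t+\gamma^2|\eta|^2/2+O(1/t)$. The function

$$t\mapsto\int_{|\eta|\le1}\eta_1^2\sin^2\big(t+\gamma^2|\eta|^2/2\big)\,d\eta$$

is continuous, positive and periodic. Hence $\|\rho_{\rm lin}^\ell\|\gtrsim\lambda t^{-5/4}$ for large $t$. Since $|\hat E_{\rm lin}|\ge|\hat\rho_{\rm lin}|/|\xi|$, the same region gives $\|E^\ell_{\rm lin}\|\gtrsim\lambda t^{-3/4}$.

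For $b=0$ we have $K_E=O(|\xi|^3)$. So (6.7) and (6.8) give

$$
\|\rho^\ell-\rho^\ell_{\rm lin}\|\lesssim\lambda^2t^{-5/4},\qquad\|E^\ell-E^\ell_{\rm lin}\|\lesssim\lambda^2t^{-3/4}.
$$

The lower bounds follow for small $\lambda$. The upper bounds are given by Theorem 2.

**(c)** Suppose the estimate held for some $s\in[1/2,3/2)$. Take $U_0=(0,0,0,B_0)$, with $\|B_0\|=1$ and spectrum in $r\le|\xi|\le2r$, where $r$ is large.

Apply the estimate to $\lambda U_0$, divide by $\lambda$, and let $\lambda\to0$. By (4.2) and (2.2), the nonlinear terms are $O(\lambda^2)$. So the limit is the linear solution, and it satisfies $\|E(t)\|\lesssim r^st^{-3/4}$.

This linear solution has $\rho=0$. By (5.1) and (5.2), $|\hat u|\le|\hat B_0|/(\nu|\xi|^2)$. Hence

$$\|(u,E,B)(t)\|^2\ge1-\frac{2t}{\nu r^2},$$

and the right side equals $1/2$ at $t_0=\nu r^2/4$.

On $[t_0,t_0+1/r]$, however, $\|u\|+\|E\|\lesssim r^{-2}+r^{s-3/2}=o(1)$ as $r\to\infty$. Faraday's law shows that $B$ changes by $o(1)$ on this interval. Integrating Ampère's law over it gives $r^{-1}\|\operatorname{curl}B(t_0)\|=o(1)$, so $\|B(t_0)\|=o(1)$. This contradicts the lower bound on the energy. ∎

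## References

Standard facts used above on Littlewood–Paley theory are in [1], and on analytic perturbation of spectral projections in [2].

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
3. J.-Y. Chemin, N. Lerner, Flot de champs de vecteurs non lipschitziens et équations de Navier–Stokes, *J. Differential Equations* 121 (1995).
4. R. Danchin, Global existence in critical spaces for compressible Navier–Stokes equations, *Invent. Math.* 141 (2000).
5. R. Duan, Green's function and large time behavior of the Navier–Stokes–Maxwell system, *Anal. Appl.* 10 (2012); arXiv:1107.1922.
6. Y.-H. Feng, X. Li, M. Mei, S. Wang, Y.-C. Cao, Convergence to steady-states of compressible Navier–Stokes–Maxwell equations, *J. Nonlinear Sci.* 32 (2022), article 2.
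7. B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, *Arch. Ration. Mech. Anal.* 202 (2011).
8. H. Houamed, S. Ibrahim, B. Said-Houari, Optimal time-decay of global solutions to the Navier–Stokes–Maxwell system, arXiv:2609.15095.
9. Q. Liu, Y. Su, Large time behavior for the non-isentropic Navier–Stokes–Maxwell system, arXiv:1512.01788.
10. J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).
11. Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, *Hokkaido Math. J.* 14 (1985).
12. Z. Tan, L. Tong, Asymptotic behavior of the compressible non-isentropic Navier–Stokes–Maxwell system in $\mathbb R^3$, *Kinet. Relat. Models* 11 (2018).
13. W. Wang, X. Xu, Large time behavior of solution for the full compressible Navier–Stokes–Maxwell system, *Commun. Pure Appl. Anal.* 14 (2015).
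14. J. Xu, S. Kawashima, The frequency-localization technique and minimal decay-regularity for Euler–Maxwell equations, arXiv:1510.08537.
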